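\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hecke}{\mathcal H}
\newcommand{\apartment}{\mathscr A}
\newcommand{\chamber}{\mathfrak C}
\newcommand{\facet}{\mathcal F}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\un}{\mathrm{u}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Image}{Im}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmintro}{Theorem}
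\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{ex}{Example}
\newtheorem*{nota}{Notation}

\title{Parabolic Induction via Parabolic Hecke Algebras of Arbitrary Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 20G25, 22E50}

\begin{document}
\begin{abstract}
Let $P=MU$ be a proper parabolic subgroup of a reductive group $G$ over a non-archimedean local field of residue characteristic $p$. At pro-$p$ Iwahori level, Heyer extended the embedding $\mathcal H_R(M^+)\to\mathcal H_R(G)$ to a morphism $\mathcal H_R(P)\to\mathcal H_R(G)$ and used it to describe parabolic induction.

We determine all compact open subgroups $K$ with an Iwahori decomposition, and all $p$-torsionfree rings $R$, for which such a morphism exists. If $K$ is a Moy--Prasad subgroup, we decide for every commutative ring whether the embedding extends to the image of $\mathcal H_R(P)$ in $\mathcal H_R(M)$. In characteristic $p$ we construct a morphism with large image at every principal congruence level, where none exists in characteristic zero, and we show that it computes the invariants of parabolically induced representations.
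\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Let $F$ be a non-archimedean local field of residue characteristic $p$ and $\alg G$ a connected reductive $F$-group. Fix opposite parabolic subgroups $\alg P=\alg M\alg U\neq\alg G$ and $\ol{\alg P}=\alg M\ol{\alg U}$, and a commutative ring $R$. We call a compact open subgroup $K$ of $G=\alg G(F)$ \emph{decomposed} if $K=K_{\ol U}K_MK_U$, where $K_X\coloneqq K\cap X$. For $X=G,P,M$ let $\Hecke_R(X)$ be the Hecke algebra of $X$ with respect to $K_X$. The projection $P\to M$ induces a morphism $\Theta\colon\Hecke_R(P)\to\Hecke_R(M)$. Moreover, the subalgebra of $\Hecke_R(M)$ supported on the monoid $M^+$ of positive elements admits the embedding
\[
\xi^+\colon\Hecke_R(M^+)\longrightarrow\Hecke_R(G),\qquad T^M_m\longmapsto T_m.
\]
We call an $R$-algebra morphism $\Xi\colon\Hecke_R(P)\to\Hecke_R(G)$ \emph{compatible} if $\Xi(T^P_m)=T_m$ for all $m\in M^+$.

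Suppose that $K$ is a pro-$p$ Iwahori subgroup. By Ollivier--Vign\'eras \cite[Theorem~1]{OV18}, the functor $\mathfrak m\mapsto\mathfrak m\otimes_{\Hecke_R(M^+)}\Hecke_R(G)$ corresponds to parabolic induction of smooth representations. Heyer proved that, if $R$ is $p$-torsionfree, then $\xi^+$ extends to $\Image(\Theta)$ and to no larger subalgebra of $\Hecke_R(M)$ \cite[Proposition~4.7]{Hey20}. By base change from $\Z$ he obtained a compatible morphism over every ring, and he showed that $\Hecke_R(P)$ can replace $\Hecke_R(M^+)$ in the above functor \cite[Theorem~4.9]{Hey20}.

The morphism $\Theta$ was later shown to be a localization at every level \cite{Hey21}. The construction of $\Xi$, on the other hand, rests on the alcove walk bases of the pro-$p$ Iwahori--Hecke algebra. This leaves two questions.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} For which pairs $(K,R)$ does $\xi^+$ extend to $\Image(\Theta)$, and for which is there a compatible morphism?
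\item\label{Q2} Does a compatible morphism describe parabolic induction at other levels as well?
\end{enumerate}

\subsection{Main results}
Let $\wt{\alg G}$ be the simply connected cover of the semisimple normal subgroup of $\alg G$ generated by $\alg U$ and $\ol{\alg U}$, and let $\pi\colon\wt G\to G$ be the natural map. We view $U$ and $\ol U$ also as subgroups of $\wt G$. A pro-$p$ Iwahori subgroup of $\wt G$ is \emph{adapted} if its chamber lies in the apartment of a maximal split torus of $\wt M\coloneqq\pi^{-1}(M)$. Consider two conditions on the level.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} There is an adapted pro-$p$ Iwahori subgroup $J$ of $\wt G$ with $K_U=J_U$ and $K_{\ol U}=J_{\ol U}$.
\item\label{L2} There is a pro-$p$ Iwahori subgroup $J$ of $\wt G$ with $\pi(J)\subseteq K$.
\end{enumerate}
The second implies the first (Corollary~\ref{cor:cover}). Our main result answers \ref{Q1} for $p$-torsionfree rings, with no restriction on $\alg G$, $p$, or the decomposed subgroup $K$.

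\begin{thmintro}[Theorem~\ref{thm:main}]
Let $R\neq0$ be $p$-torsionfree. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\xi^+$ extends to an $R$-algebra morphism $\Image(\Theta)\to\Hecke_R(G)$;
\item there is a compatible morphism $\Xi\colon\Hecke_R(P)\to\Hecke_R(G)$;
\item $K$ satisfies \ref{L2}, or $p\in R^\times$ and $K$ satisfies \ref{L1}.
\end{enumerate}
In particular, a compatible morphism exists over every ring if and only if \ref{L2} holds.
\end{thmintro}

\begin{ex}
Let $G=\GL_3(F)$ and $M=\GL_1(F)\times\GL_2(F)$. The standard parahoric subgroup of type $(1,2)$ satisfies \ref{L2}. Its pro-$p$ radical satisfies only \ref{L1}, so for this group $\Xi$ exists over $\Z[p^{-1}]$ but not over $\Z_p$.
\end{ex}

Along the way we show that \ref{L1} holds exactly when $V^K\to V_U$ is injective for all smooth complex representations $V$. This is the condition, for the trivial representation of $K$, that underlies the theory of covers \cite{BK98}.

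Next we drop the hypothesis on $R$. Put $\mu(m)\coloneqq[K_U:K_U\cap m^{-1}K_Um]$. The term \emph{regular} is defined in subsection~\ref{subsec:inequality}. It covers the Moy--Prasad subgroups of positive depth at points in apartments of $M$, among them Heyer's pro-$p$ Iwahori subgroup, and it covers every $K$ if $U$ is abelian.

\begin{thmintro}[Proposition~\ref{prop:maximal} and Theorem~\ref{thm:rings}]
Let $R$ be arbitrary. Every subalgebra of $\Hecke_R(M)$ to which $\xi^+$ extends lies in $\Image(\Theta)$. If $K$ is regular, then $\xi^+$ extends to $\Image(\Theta)$ if and only if $R=R_0\times R_1$, where $\mu(m)R_0=0$ for all $m\in M\smallsetminus M^+$, and where $R_1$ is zero or is $p$-torsionfree and satisfies \textup{(iii)} above.
\end{thmintro}

A principal congruence subgroup does not satisfy \ref{L1}, so there is no morphism over $\Z$ which could be reduced modulo $p$. Nevertheless, a morphism with large image exists in characteristic $p$.

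\begin{thmintro}[Theorem~\ref{thm:congruence}]
Let $K=G_{x,n}$, where $x$ is a special point in an apartment of $M$ and $n\in\Z_{\ge1}$. If $pR=0$, there is a compatible morphism with $\Xi(T^P_m)=T_m$ for all $m\in M$. Its image is isomorphic to $R\otimes\Image(\Theta_\Z)$.
\end{thmintro}

Finally, we answer \ref{Q2}.

\begin{thmintro}[Theorem~\ref{thm:induction}]
For every compatible morphism the functors $-\otimes_{\Hecke_R(P)}\Hecke_R(G)$ and $-\otimes_{\Hecke_R(M^+)}\Hecke_R(G)$ on right $\Hecke_R(M)$-modules are isomorphic. If $K=G_{x,n}$ is as above, the latter sends $V^{K_M}$ to $(\Ind_P^GV)^K$, for every ring $R$ and every smooth $R$-representation $V$ of $M$.
\end{thmintro}

One part of \ref{Q1} remains open. If $p$ is nilpotent in $R$ and \ref{L2} fails, we do not determine in general whether there is a compatible morphism that does not factor through $\Image(\Theta)$, nor do we treat irregular $K$.

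\subsection{Structure of the paper}
Section~\ref{sec:notations} fixes the notation and collects the results we quote.

Section~\ref{sec:groups} contains the group theory. We generalize the index inequality \cite[Proposition~3.4]{Hey20}, identify the subgroup generated by $K_U$ and $K_{\ol U}$ under \ref{L1}, and derive \ref{L1} from a count of orbits on the flag variety. One intermediate step concerns generators of a pro-$p$ Iwahori subgroup. It is probably known; for split groups over $\mathbb Q_p$ compare \cite{CR16}.

Section~\ref{sec:jacquet} proves two forms of Jacquet's lemma. The first uses the wall-crossing argument based on \cite{HL94} that is familiar from depth zero; see \cite{MP96,Dat09}. The second is integral. Its proof adapts the alcove walks of \cite{Gor07,Vig16}.

Section~\ref{sec:Xi} answers \ref{Q1}. The construction at congruence level rests on a multiplication rule for double cosets modulo $p$ (Proposition~\ref{prop:nil}). The closest earlier results we know are the presentations of Hecke algebras by Chinello \cite{Chi16}, for the first congruence subgroup of an inner form of $\GL_n$, and by Howe and Ganapathy--He \cite{GH21}, for congruence subgroups of an Iwahori subgroup. Section~\ref{sec:induction} answers \ref{Q2}.

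\section{Notations and preliminaries}\label{sec:notations}
We keep the notation of the introduction, and $K$ is always decomposed. Lightface letters denote groups of $F$-points. Parabolic subgroups are defined over $F$.

\subsection{Bruhat--Tits theory}
Our references are \cite{BT72}, the summary in \cite[\S2]{Hey20}, and, for Moy--Prasad subgroups, \cite[\S13.2]{KP23}. Let $T$ be a maximal split torus, with centralizer $Z$, normalizer $N$, root system $\Phi$, root groups $U_c$, and apartment $\apartment$. A point $x\in\apartment$ determines a parahoric subgroup $G_x=G_{x,0}$ with pro-$p$ radical $G_x^+$, and a filtration $(G_{x,r})_{r\ge0}$ with $[G_{x,r},G_{x,s}]\subseteq G_{x,r+s}$. Uniformizers of $F$ have valuation $1$. We write $Z_1=Z\cap G_x^+$.

Let $r>0$. The group $G_{x,r}$ is decomposed with respect to any two opposite parabolic subgroups containing $T$. Its intersection with the unipotent radical of either is the product, in any order, of the relevant groups $U_c\cap G_{x,r}$, $c\in\Phi_\red$. The group $U_c\cap G_{x+v,r}$ increases with $\langle c,v\rangle$, while $Z\cap G_{x+v,r}$ does not depend on $v$. The same holds for $G_x^+$.

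By an \emph{affine root} we mean an element of the reduced system $\Sigma^\aff$ of \cite[\S2.1]{Hey20}, viewed as a function on $\apartment$. An affine root $\alpha$ determines a root $\dot\alpha\in\Phi_\red$, a positive multiple of its gradient, and a compact open subgroup $U_\alpha\subseteq U_{\dot\alpha}$. This subgroup lies in $G_x$ (resp.\ $G_x^+$) if and only if $\alpha(x)\ge0$ (resp.\ $\alpha(x)>0$). For $u\in U_\alpha\smallsetminus U_{\alpha+1}$ there are $u',u''\in U_{-\alpha}$ such that
\begin{equation}\label{eq:n(u)}
n(u)\coloneqq u'uu''
\end{equation}
lies in $N$ and acts as the reflection $s_\alpha$. If $T\subseteq M$, we say that $\alpha$ \emph{belongs to} $M$, $U$, or $\ol U$ according to which of these groups contains $U_\alpha$.

The group $\wt{\alg G}$ is simply connected and has no anisotropic factor. We use the following facts for $G=\wt G$.
\begin{enumerate}[label=(S\arabic*)]
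\item\label{S1} $G$ is generated by its root groups \cite{PR85}, and hence $N$ is generated by the elements $n(u)$ \cite[(6.1.2)]{BT72}.
\item\label{S2} The maximal pro-$p$ subgroups of $G$ are the pro-$p$ Iwahori subgroups; see \cite{Loi16}.
\item\label{S3} The Iwahori subgroup $I$ of a chamber in $\apartment$ forms with $N$ a Tits system with Weyl group $W^\aff$, and $G$ is the amalgam of the parahoric subgroups containing $I$ \cite{Tit86}.
\end{enumerate}

\subsection{Positive elements}
Put
\[
M^+\coloneqq\{m\in M\mid mK_Um^{-1}\subseteq K_U\text{ and }m^{-1}K_{\ol U}m\subseteq K_{\ol U}\}.
\]
Choose a cocharacter $\lambda$ of $\wt{\alg G}$ whose centralizer in $\alg G$ is $\alg M$ and whose weights on $\operatorname{Lie}\alg U$ are positive. Let $a$ be the value of $\lambda$ at a large power of a uniformizer. Then $a$, which we identify with $\pi(a)$, is central in $M$ and lies in $M^+$. Each $m\in M$ satisfies $a^nm\in M^+$ for $n\gg0$. The index $\kappa\coloneqq[K_U:aK_Ua^{-1}]>1$ is a power of $p$.

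Let $V$ be a smooth representation of $G$ or $\wt G$, and let $j\colon V\to V_U$ be the projection onto the coinvariants. Define an operator $t$ on $V^{K_U}$ by $tv=\sum_{u\in K_U/aK_Ua^{-1}}uav$. Then
\begin{equation}\label{eq:t}
j(tv)=\kappa\,a\,j(v)\qquad\text{and}\qquad t^nv=a^n\sum_{u\in a^{-n}K_Ua^n/K_U}uv.
\end{equation}
The groups $a^{-n}K_Ua^n$ exhaust $U$. Hence, if $p$ is invertible on $V$, then $j(v)=0$ if and only if some power of $t$ kills $v$.

\subsection{Hecke algebras}\label{subsec:hecke}
We regard $\Hecke_R(X)$ as the space of compactly supported $K_X$-biinvariant functions $X\to R$. The characteristic function of $K_XgK_X$ is $T^X_g$, and $T_g\coloneqq T^G_g$. This algebra acts on the left of $V^{K_X}$ by $f\cdot v=\sum_{h\in X/K_X}f(h)hv$. For $V=R[X/K_X]$ this action is the product of $\Hecke_R(X)$.

For $g\in P$ with image $g_M\in M$ put $\mu(g)=[K_U:K_U\cap g^{-1}K_Ug]$, a power of $p$. Define $\ol\mu$ on $\ol P$ in the same way, using $K_{\ol U}$. By \cite[Proposition~4.3]{Hey20} the morphism $\Theta=\Theta_R$ is given by
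\begin{equation}\label{eq:Theta}
(\Theta f)(m)=\sum_{u\in K_U\backslash U}f(um),\qquad\Theta(T^P_g)=\nu(g)\mu(g)\,T^M_{g_M},
\end{equation}
where $\nu(g)$ is a positive integer which equals $1$ for $g\in M$. Thus $\Image(\Theta_\Z)$ has a basis consisting of $p$-power multiples of the $T^M_m$. In particular, $\Image(\Theta_R)=R\otimes\Image(\Theta_\Z)$ if $R$ is $p$-torsionfree.

The map $\xi^+$ is an algebra morphism, and $\Hecke_R(M)$ is the localization of $\Hecke_R(M^+)$ at the central element $T^M_a$ \cite[II.5, II.6]{Vig98}. So $\xi^+$ extends to $\Hecke_R(M)$ whenever $T_a$ is invertible. By \cite[Lemma~4, Corollary~5]{Hey21}, the map $\iota\colon\Hecke_R(M^+)\to\Hecke_R(P)$, $T^M_m\mapsto T^P_m$, is an algebra morphism, $\Theta\circ\iota$ is the inclusion, and each $f\in\Hecke_R(P)$ satisfies
\[
(T^P_a)^nf=\iota\bigl((T^M_a)^n\Theta(f)\bigr)\qquad\text{for }n\gg0.
\]
For $m\in M^+$ we have $KmK=K_PmK$, so that $T^P_m$ and $T_m$ act in the same way on $V^K$. For $m=a$ they act by $t$. It follows that
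\begin{equation}\label{eq:local}
t^n(f\cdot v)=\xi^+\bigl((T^M_a)^n\Theta(f)\bigr)\cdot v\qquad\text{for }v\in V^K,\ n\gg0.
\end{equation}
Since $K_Pa^{-n}K_P=a^{-n}K_P$, we also have $(T^P_a)^nT^P_{a^{-n}}=\kappa^n$. Hence any compatible morphism satisfies
\begin{align}
T_a^n\,\Xi(f)&=\xi^+\bigl((T^M_a)^n\Theta(f)\bigr)&&\text{for }n\gg0,\label{eq:Xi}\\
T_a^n\,\Xi(T^P_{a^{-n}})&=\kappa^n&&\text{for all }n\ge1.\label{eq:inverse}
\end{align}

\section{Groups, indices, and orbits}\label{sec:groups}
\subsection{Regular subgroups}\label{subsec:inequality}
\begin{lem}\label{lem:inequality}
Assume $T\subseteq M$. Let $x,x'\in\apartment$ and $r>0$, and put $A=U\cap G_{x,r}$ and $A'=U\cap G_{x',r}$. Then $[A:A\cap A']$ divides $[A:A\cap uA'u^{-1}]$ for every $u\in U$.
\end{lem}
\begin{proof}
Let $U^i$ be generated by the $U_c$ with $\langle c,\lambda\rangle\ge i$, so that $U=U^1$ and $[U,U^i]\subseteq U^{i+1}$. For a subgroup $X\subseteq U$ let $\gr X$ be the product over $i\ge1$ of the images of $X\cap U^i$ in $U^i/U^{i+1}$. This operation preserves finite indices, and $\gr(uA'u^{-1})=\gr A'$. The groups $A$, $A'$, and $A\cap A'$ are the products of their intersections with the $U_c$, $c\in\Phi_\red$, and for each $c$ one of $A\cap U_c$ and $A'\cap U_c$ contains the other. Therefore
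\[
\gr(A\cap uA'u^{-1})\subseteq\gr A\cap\gr A'=\gr(A\cap A').
\]
Now compare the indices in $\gr A$.
\end{proof}

\begin{defn}
We call $K$ \emph{regular} if $\mu(g_M)$ divides $\mu(g)$ for all $g\in P$, and $\ol\mu(g_M)$ divides $\ol\mu(g)$ for all $g\in\ol P$.
\end{defn}

This is automatic if $U$ is abelian. It also holds for $K=G_{x,r}$ with $T\subseteq M$ and $r>0$. Indeed, $M=M_x(N\cap M)M_x$ and $M_x$ normalizes $K$, so we may assume $g_M\in N$ and apply the lemma with $x'=g_M^{-1}x$. For regular $K$, formula \eqref{eq:Theta} gives
\begin{equation}\label{eq:image}
\Image(\Theta_R)=\bigoplus_{m\in K_M\backslash M/K_M}\mu(m)R\cdot T^M_m.
\end{equation}

\subsection{The subgroup generated by the unipotent parts}\label{subsec:generated}
The group $\wt K\coloneqq\pi^{-1}(K)$ is compact open and decomposed in $\wt G$. Let $K^\un$ be its closed subgroup generated by $K_U$ and $K_{\ol U}$. It is normal in $\wt K$ and normalized by $K_M$, and $K=\pi(K^\un)K_M$.

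\begin{lem}\label{lem:pro-p}
The group $K^\un$ is pro-$p$.
\end{lem}
\begin{proof}
Let $S$ be a Sylow pro-$p$ subgroup of $\wt K$ containing $K_U$. Then $K_{\ol U}\subseteq kSk^{-1}$ for some $k\in\wt K$. Write $k=bu$ with $b\in K_{\ol U}\wt K_{\wt M}$ and $u\in K_U\subseteq S$. As $b$ normalizes $K_{\ol U}$, we obtain $K_{\ol U}\subseteq S$.
\end{proof}

\begin{nota}
Assume $G=\wt G$. Let $J$ be an adapted pro-$p$ Iwahori subgroup, attached to a chamber $\chamber\subseteq\apartment$, where $T\subseteq M$. Let $I$ be the Iwahori subgroup and $\Delta$ the set of simple affine roots of $\chamber$. Let $\Delta_0\subseteq\Delta$ consist of those belonging to $M$. No simple factor of $G$ lies in $M$, so $\Delta_0$ omits an element of each irreducible component of $\Delta$. Hence $\chamber$ has a facet $\facet$ on which exactly the simple roots in $\Delta_0$ vanish.

We denote by $Q$ its parahoric subgroup, by $Q^+$ the pro-$p$ radical of $Q$, and by $W_\facet$ the finite group generated by the reflections in $\Delta_0$. Let $\Sigma^+_\facet$ be the set of affine roots that vanish on $\facet$ and are positive on $\chamber$. They all belong to $M$, and their gradients lie in an open half-space.
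\end{nota}

\begin{prop}\label{prop:generation}
In this situation $J^\un=Q^+$.
\end{prop}
\begin{proof}
We have $Q^+\cap U=J_U$ and $Q^+\cap\ol U=J_{\ol U}$, and $Q$ is decomposed with these unipotent parts. Thus $J^\un\subseteq Q^+$, and $J^\un$ is normal in $Q$.
\medskip

\textit{Step~1:} We show $U_\beta\subseteq J^\un$ whenever $\beta$ is positive on $\facet$. We may assume that $\beta$ belongs to $M$. After conjugating by $W_\facet$ we may also assume $(\dot\beta,\dot\delta)\le0$ for all $\delta\in\Delta_0$. The $\dot\alpha$, $\alpha\in\Delta$, span the ambient space of $\Phi$ and satisfy a linear relation with positive coefficients. So there is $\alpha\in\Delta$ with $(\dot\beta,\dot\alpha)>0$. It does not belong to $M$; in particular, $\dot\alpha$ and $\dot\beta$ are linearly independent.

Let $L$ be generated by the $U_c$ with $c\in\R_{>0}\dot\beta-\R_{>0}\dot\alpha$. None of these is a root of $M$, whence $L\cap J\subseteq J^\un$. By the commutator relations, $U_{-\dot\alpha}$ normalizes $L$ and $[U_{\dot\beta},U_{-\dot\alpha}]\subseteq L$. Let $J'\subseteq J$ be the pro-$p$ radical of the parahoric subgroup of the panel $\alpha=0$ of $\chamber$. It is normalized by $U_{-\alpha}$ and contains $U_\beta$ and $U_{s_\alpha\beta}$. The last group also lies in $L$.

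Take $y\in U_\beta$ and $u\in U_\alpha\smallsetminus U_{\alpha+1}$, and write $n=n(u)=u'uu''$. Then $y_1\coloneqq n^{-1}yn\in L\cap J'$, so $u''y_1u''^{-1}\in L\cap J'\subseteq J^\un$. Since $u\in J^\un$, we get
\[
u'^{-1}yu'=u\,(u''y_1u''^{-1})\,u^{-1}\in J^\un.
\]
On the other hand, $y^{-1}u'^{-1}yu'\in L\cap J'\subseteq J^\un$. Hence $y\in J^\un$.
\medskip

\textit{Step~2:} Let $J_0$ be the closed subgroup generated by the $U_\alpha$ with $\alpha$ positive on $\chamber$. We show $J_0=J$. The group $J_0$ is normal in $J=J_0Z_1$. Let $\chi\colon J\to A\coloneqq J/J_0$ be the projection. We claim that
\begin{equation}\label{eq:stable}
\chi(nzn^{-1})=\chi(z)\qquad\text{for all }n\in N,\ z\in Z_1.
\end{equation}
Consider the elements $n(u)$ with $u\in U_{-\alpha}\smallsetminus U_{-\alpha+1}$ and $\alpha\in\Delta$. The group they generate maps onto $W^\aff$. By conjugation it therefore contains all elements \eqref{eq:n(u)}, so it equals $N$ by \ref{S1}. It thus suffices to treat such an $n=u'uu''$, where now $u',u''\in U_\alpha\subseteq J_0$.

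We have $u''zu''^{-1}=zu_1$ with $u_1\in U_{\alpha+1}$, and $uzu^{-1}\in zU_{-\alpha+1}\subseteq zJ_0$. Moreover,
\[
uu_1u^{-1}=u'^{-1}n\,(u''^{-1}u_1u'')\,n^{-1}u'\in u'^{-1}U_{-\alpha+1}u'\subseteq J_0.
\]
Hence $nzn^{-1}=u'(uzu^{-1})(uu_1u^{-1})u'^{-1}\in zJ_0$, which proves \eqref{eq:stable}. In particular, $A$ is an abelian pro-$p$ group.

For $n\in N$ the group $J\cap n^{-1}Jn$ is generated by $Z_1$ and affine root groups. Since $G=JNJ$, it follows that $\chi(ghg^{-1})=\chi(h)$ whenever $g\in G$ and both $h$ and $ghg^{-1}$ lie in $J$. Let $Q'\supseteq I$ be a parahoric subgroup. By the last remark, the transfer $Q'\to A$ of $\chi$ restricts to $\chi^{[Q':J]}$ on $J$. As $[Q':J]$ is prime to $p$, the homomorphism $\chi$ has an extension to $Q'$, and only one. By \ref{S3} these extensions glue to a homomorphism $G\to A$. Every element of a root group is conjugate to an element of $J_0$, so this homomorphism is trivial by \ref{S1}. Thus $A=\{1\}$.
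\medskip

\textit{Step~3:} Let $L'$ be the closed subgroup generated by the $U_\beta$, $\beta\in\Sigma^+_\facet$. Steps~1 and~2 give $J=J^\un L'$, whence $Q^+=J^\un(Q^+\cap L')$. Now $L'$ lies in the unipotent radical of a minimal parabolic subgroup containing $T$. The intersection of $Q^+$ with this radical lies in $J^\un$ by step~1.
\end{proof}

\subsection{Orbits on the flag variety}
Let $\mathcal B\cong G/B$ be the space of minimal parabolic subgroups of $G$.

\begin{prop}\label{prop:orbits}
Assume that $t$ is injective on $C^\infty(\mathcal B,\C)^K$. Then every pro-$p$ Iwahori subgroup $J$ of $\wt G$ containing $K^\un$ is adapted and satisfies $J_U=K_U$ and $J_{\ol U}=K_{\ol U}$. In particular, \ref{L1} holds.
\end{prop}
\begin{proof}
Such a $J$ exists by Lemma~\ref{lem:pro-p} and \ref{S2}. Let $Y\subseteq\mathcal B$ consist of the subgroups containing the image of $\lambda$. It is a union of $M$-orbits, one in each $P$-orbit of $\mathcal B$, and each is isomorphic to the flag variety of $M$.
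\medskip

\textit{Step~1:} We show $\mathcal B=KY$. Put $V=C^\infty(\mathcal B,\C)$. By the geometric lemma \cite[2.12]{BZ77}, $V_U$ has a filtration with one subquotient for each $M$-orbit in $Y$, and this subquotient is induced from a character of a minimal parabolic subgroup of $M$. By hypothesis $V^K$ embeds into $(V_U)^{K_M}$. Hence
\[
\lvert K\backslash\mathcal B\rvert\le\dim(V_U)^{K_M}\le\lvert K_M\backslash Y\rvert.
\]
It remains to see that $K_M\backslash Y\to K\backslash\mathcal B$ is injective.

Embed $\mathcal B$ equivariantly into the projective space of an algebraic representation $E$ of $\alg G$, and grade $E$ by the weights of $\lambda$. The points of $Y$ are then homogeneous lines. Suppose $y'=\bar umu\cdot y$, where $y,y'\in Y$, $\bar u\in K_{\ol U}$, $m\in K_M$, and $u\in K_U$. Choose generators $e,e'$ of $y,y'$, of degrees $i,i'$, with $\bar u^{-1}e'=mue$. The highest component of the left side is $e'$, and the lowest component of the right side is $me$. So $i\le i'$, and by symmetry $i=i'$. Then $e'=me$, that is, $y'=my$.
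\medskip

\textit{Step~2:} We show that $J$ is adapted. Since $Y$ is $M$-stable, step~1 gives $\mathcal B=K^\un Y$. This equality passes to the flag variety of $\wt G$, so from now on we assume $G=\wt G$.

Let $T'$ be a maximal split torus whose apartment contains the chamber of $J$, and let $B',\ol B'$ be opposite minimal parabolic subgroups containing $T'$. There are $k,k'\in K^\un\subseteq J$ with $k\cdot B'\in Y$ and $k'\cdot\ol B'\in Y$. Write $k^{-1}k'=b\bar b$ with $b\in J\cap B'$ and $\bar b\in J\cap\ol B'$, and put $h=kb\in J$. Then $h\cdot B'$ and $h\cdot\ol B'$ both lie in $Y$. Their intersection is the centralizer of $hT'h^{-1}$, so this torus commutes with $\lambda$ and lies in $M$. Its apartment contains the chamber of $J$, because $h\in J$.
\medskip

\textit{Step~3:} Let $u\in J_U$ and let $B''\subseteq\ol P$ be a minimal parabolic subgroup. Choose $k\in K^\un$ with $ku\cdot B''\in Y$. Then $ku\ol P\in G/\ol P$ is fixed by $\lambda$. By step~2 we have $ku\in J\subseteq U\ol P$, and the base point is the only fixed point in the open cell. Thus $ku\in\ol P$, and $u\in U\cap K\ol P=K_U$. The argument for $\ol U$ is symmetric.
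\end{proof}

\section{Two forms of Jacquet's lemma}\label{sec:jacquet}
\subsection{Inverting \texorpdfstring{$p$}{p}}
We use the theorem of Howlett--Lehrer \cite[Theorem~2.4]{HL94} in the following form. Let $\mathsf U,\ol{\mathsf U}$ be the unipotent radicals of opposite parabolic subgroups of a finite reductive group in characteristic $p$, and let $V$ be a representation on which $p$ is invertible. Then averaging over $\mathsf U$ is a bijection $V^{\ol{\mathsf U}}\to V^{\mathsf U}$.

\begin{prop}\label{prop:invertible}
Assume \ref{L1}. Then $t$ is bijective on $V^{K^\un}$ for every smooth $\Z[p^{-1}]$-representation $V$ of $\wt G$, and $T_a$ is invertible in $\Hecke_{\Z[p^{-1}]}(G)$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:generation} we have $K^\un=\wt G_x^+$ for $x\in\facet$. Let $y$ run through the segment from $ax$ to $x$. The affine roots belonging to $M$ are constant on it, those belonging to $U$ increase, and those belonging to $\ol U$ decrease. Hence $\wt G_y^+$ changes only at the finitely many points where a root belonging to $U$ vanishes. The endpoints are not among them.

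Let $y$ be such a point, and let $y_-$ and $y_+$ lie just before and just after it. Then $\wt G^+_{y_-}/\wt G^+_y$ and $\wt G^+_{y_+}/\wt G^+_y$ are the unipotent radicals of opposite parabolic subgroups of $\wt G_y/\wt G_y^+$, and the second is the image of $U\cap\wt G^+_{y_+}$. So averaging over $U\cap\wt G^+_{y_+}$ maps the $\wt G^+_{y_-}$-invariants bijectively onto the $\wt G^+_{y_+}$-invariants. The composite of these bijections is the map $e\colon V^{\wt G^+_{ax}}\to V^{\wt G^+_x}$ given by averaging over $K_U$. As $tv=\kappa\,e(av)$, the first assertion follows.

If $V$ is a representation of $G$, then $t$ commutes with $K_M$ and is therefore bijective on $V^K=(V^{K^\un})^{K_M}$. For $V=\Z[p^{-1}][G/K]$ this says that left multiplication by $T_a$ is bijective.
\end{proof}

\begin{cor}\label{cor:cover}
\begin{enumerate}[label=(\alph*)]
\item Condition \ref{L1} holds if and only if $j\colon V^K\to V_U$ is injective for every smooth complex representation $V$ of $G$.
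\item If $J$ is as in \ref{L2}, then it is as in \ref{L1}.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) follows from \eqref{eq:t} and Propositions~\ref{prop:orbits} and~\ref{prop:invertible}. In (b), $J$ is a Sylow pro-$p$ subgroup of $\wt K$, so it contains $K^\un$ by Lemma~\ref{lem:pro-p}. Hence $J$ is decomposed, with $J_U=K_U$ and $J_{\ol U}=K_{\ol U}$. Every double coset of $J$ is invertible in its complex Hecke algebra \cite[Proposition~4.13]{Vig16}. Thus Proposition~\ref{prop:orbits} applies to the pair $(\wt G,J)$ and shows that $J$ is adapted.
\end{proof}

\subsection{Integral coefficients}
\begin{prop}\label{prop:integral}
Let $J$ be as in \ref{L2}, put $J_P=J\cap\pi^{-1}(P)$, and let $V=\Z[G/K]$. Then $j(V^{J_P})=j(V^J)$.
\end{prop}
\begin{proof}
\textit{Step~1:} Reduction to $G=\wt G$ and $K=J$. As a representation of $\wt G$, the module $V$ is a direct sum of modules $\Z[\wt G/K']$ with $K'\supseteq J$ compact. The fibres of $\wt G/J\to\wt G/K'$ have cardinality prime to $p$ by \ref{S2}. So the stabilizer in $J_P$ of a point of $\wt G/K'$ fixes a point above it. Consequently, every $J_P$-orbit sum in $\Z[\wt G/K']$ is the image of one in $\Z[\wt G/J]$, which gives the reduction.
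\medskip

\textit{Step~2:} By Corollary~\ref{cor:cover} the group $J$ is adapted; we use the notation of subsection~\ref{subsec:generated}. The Iwasawa decomposition of $G$ and the Bruhat decomposition of $M$ give $G=J_MUNJ$. Hence any $J_P$-orbit in $G/J$ contains a point $unJ$ with $u\in U$ and $n\in N$. Let $\sigma\in V$ be the sum of this orbit. Put $J'=nJn^{-1}$, let $v\in V^{J'}$ be the basis vector $nJ$, and define
\[
\rho\coloneqq[J_U:J_U\cap J'_U]\sum_{h\in J_M/J_M\cap J'_M}h\,j(v)\in V_U.
\]
The stabilizer $J_P\cap uJ'u^{-1}$ projects into $J_M\cap J'_M$. The orbit therefore maps onto $J_M/J_M\cap J'_M$, and the common size of the fibres is a multiple of $[J_U:J_U\cap uJ'_Uu^{-1}]$. By Lemma~\ref{lem:inequality}, applied with small $r$, we get $j(\sigma)\in\Z\rho$. It remains to prove $\rho\in j(V^J)$.
\medskip

\textit{Step~3:} Choose a minimal gallery $n\chamber=\chamber_0,\dotsc,\chamber_l=\chamber$. Let $J_i$ be the pro-$p$ Iwahori subgroup of $\chamber_i$, and let $\alpha_i$ be the affine root that is negative on $\chamber_{i-1}$ and positive on $\chamber_i$. Let $X_i\ni1$ be a set of representatives of $U_{\alpha_i}/U_{\alpha_i+1}$; it also represents $J_i/J_i\cap J_{i-1}$. Put $v_0=v$ and
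\[
v_i\coloneqq\begin{cases}
\sum_{w\in X_i}wv_{i-1},&\text{if $\alpha_i$ belongs to $M$ or $U$,}\\
\sum_{w\in X_i}wv_{i-1}-\sum_{1\neq w\in X_i}n(w)v_{i-1},&\text{if $\alpha_i$ belongs to $\ol U$.}
\end{cases}
\]
Since $n(w)$ conjugates $J_{i-1}$ into $J_i$, we have $v_i\in V^{J_i}$ by induction.

If $\alpha_i$ belongs to $\ol U$, then $n(w)=w'ww''$ with $w',w''\in U\cap J_{i-1}$. So $j(n(w)v_{i-1})=j(wv_{i-1})$, and $j(v_i)=j(v_{i-1})$. If $\alpha_i$ belongs to $U$, then $j(v_i)=\lvert X_i\rvert\,j(v_{i-1})$, and the product of these factors is $[J_U:J_U\cap J'_U]$. The remaining steps form a minimal gallery in the apartment of $M$. The product of the corresponding sets $X_i$, in decreasing order of $i$, therefore represents $J_M/J_M\cap J'_M$. Altogether $j(v_l)=\rho$.
\end{proof}

\section{The morphism \texorpdfstring{$\Xi$}{Xi}}\label{sec:Xi}
\subsection{Maximality of the image of \texorpdfstring{$\Theta$}{Theta}}
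Consider the $R$-linear map
\[
S\colon\Hecke_R(G)\longrightarrow\Image(\Theta),\qquad f\longmapsto\Theta(f|_P).
\]

\begin{prop}\label{prop:maximal}
Let $K$ and $R$ be arbitrary. Let $\mathcal A\subseteq\Hecke_R(M)$ be a subalgebra containing $\Hecke_R(M^+)$, and let $\xi\colon\mathcal A\to\Hecke_R(G)$ be an $R$-algebra morphism extending $\xi^+$. Then $S(\xi(f))=f$ for all $f\in\mathcal A$. In particular, $\xi$ is injective and $\mathcal A\subseteq\Image(\Theta)$.
\end{prop}
\begin{proof}
For $m\in M^+$ we have $KmK\cap P=K_PmK_P$, so the assertion holds on $\Hecke_R(M^+)$. Restriction to $P$ commutes with $t$, whence $S(T_af')=T^M_aS(f')$ for $f'\in\Hecke_R(G)$. For $n\gg0$ we obtain
\[
(T^M_a)^nS(\xi(f))=S\bigl(\xi^+((T^M_a)^nf)\bigr)=(T^M_a)^nf,
\]
and $T^M_a$ is invertible.
\end{proof}

\subsection{Coefficient rings without \texorpdfstring{$p$}{p}-torsion}
\begin{thm}\label{thm:main}
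Let $R\neq0$ be $p$-torsionfree. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{main-i} $\xi^+$ extends to an $R$-algebra morphism $\Image(\Theta)\to\Hecke_R(G)$;
\item\label{main-ii} there is a compatible morphism $\Xi\colon\Hecke_R(P)\to\Hecke_R(G)$;
\item\label{main-iii} $K$ satisfies \ref{L2}, or $p\in R^\times$ and $K$ satisfies \ref{L1}.
\end{enumerate}
In this case the morphisms in \ref{main-i} and \ref{main-ii} are unique. Under \ref{L2}, base change from $\Z$ yields a compatible morphism over every ring.
\end{thm}

We first isolate the two obstructions.

\begin{lem}\label{lem:L1}
If there is a compatible morphism over a ring $R$ in which $p$ is not nilpotent, then \ref{L1} holds.
\end{lem}
\begin{proof}
The operator $t$ acts on the functions on the finite set $K\backslash\mathcal B$ by an integer matrix. By \eqref{eq:inverse} its determinant divides a power of $p$ in $R$, so it is a non-zero integer. Now apply Proposition~\ref{prop:orbits}.
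\end{proof}

\begin{prop}\label{prop:L2}
Let $R$ be $p$-torsionfree with $pR\neq R$. If there is a compatible morphism over $R$, then \ref{L2} holds.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:L1} we may choose $J$ as in \ref{L1}. Restrict $\Xi(T^P_{a^{-n}})$ to the $\wt G$-orbit $\wt G/\wt K\subseteq G/K$. By \eqref{eq:inverse} we obtain a $\wt K$-invariant element $y_n\in R[\wt G/\wt K]$ with $t^ny_n=\kappa^n1_{\wt K}$. We use nothing else, so we assume $G=\wt G$ and adopt the notation of subsection~\ref{subsec:generated}.

By Proposition~\ref{prop:generation} the group $K$ normalizes $K^\un=Q^+$. The normalizer of $Q^+$ contains $Q$. It contains no lift of $s_\alpha$ for $\alpha\in\Delta\smallsetminus\Delta_0$, because $U_\alpha\subseteq Q^+$ and $U_{-\alpha}\not\subseteq Q^+$. By \ref{S3} it equals $Q$. Thus $Q^+\subseteq K\subseteq Q$.

Let $y^Q_n\in R[G/Q]$ be the image of $y_n$, that is, $y_n^Q(g)=\sum_{h\in gQ/K}y_n(h)$. By Proposition~\ref{prop:invertible} it is the only $Q^+$-invariant solution of $t^ny=\kappa^n1_Q$. Choose a translation $w\in W^\aff$ such that every $\beta\in\Sigma^+_\facet$ is positive on $w^{-1}\facet$, and let $g\in N$ lift $w$. We compute $y^Q_n(g)$ modulo $p$ in two ways.
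\medskip

\textit{Step~1:} If \ref{L2} fails, then $y_n^Q(g)\in pR$. The pro-$p$ group $D=Q^+\cap gQg^{-1}$ acts on $gQ/K$ and preserves $y_n$. It suffices to show that it has no fixed point. Suppose it fixes $ghK$, where $h\in Q$. Then $hKh^{-1}$ contains $g^{-1}Dg$, which by the choice of $w$ contains $U_\beta$ for all $\beta\in\Sigma^+_\facet$. It also contains $Q^+$. These groups generate $J$, so $h^{-1}Jh\subseteq K$, and \ref{L2} holds.
\medskip

\textit{Step~2:} We have $y^Q_n(g)\equiv1\pmod p$ for $n\gg0$. In the Iwahori--Hecke ring of $(G,I)$ we have $T_s(T_s+1-q_s)=q_s$ for each simple reflection $s$, and $p$ divides $q_s=\lvert IsI/I\rvert$. Let $s_1\dotsm s_l$ be a reduced expression of $a^{-n}$ and put
\[
y^I_n\coloneqq(T_{s_1}+1-q_{s_1})\dotsm(T_{s_l}+1-q_{s_l})\in\Z[G/I]^I.
\]
Then $t^ny^I_n=\kappa^n1_I$. By uniqueness, $y^Q_n$ is the image of $y^I_n$. Modulo $p$, the product $T_v(T_s+1)$ equals $T_v+T_{vs}$ if $vs>v$ and vanishes otherwise. Induction on the length of the reduced expression gives
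\[
y^I_n\equiv\sum_{v\le a^{-n}}T_v\pmod p.
\]

The translation $a^{-1}$ has infinite order in each irreducible factor of $W^\aff$, so its reduced expressions involve every simple reflection. As $\ell(a^{-n})=n\ell(a^{-1})$, we get $w\le a^{-n}$ for $n\ge\ell(w)$. Further, $w$ maps $\Delta_0$ to positive affine roots, so it is the shortest element of $wW_\facet$. Hence $gIvI\subseteq IwvI$ for $v\in W_\facet$, and
\[
y^Q_n(g)=\sum_{v\in W_\facet}\lvert IvI/I\rvert\cdot y^I_n(wv)\equiv y^I_n(w)\equiv1\pmod p.
\]
Since $1\notin pR$, the two steps together prove \ref{L2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Composition with $\Theta$ shows that \ref{main-i} implies \ref{main-ii}. By Lemma~\ref{lem:L1} and Proposition~\ref{prop:L2}, \ref{main-ii} implies \ref{main-iii}.

Assume \ref{main-iii}. Then \ref{L1} holds, and $T_a$ is invertible over $\Z[p^{-1}]$ by Proposition~\ref{prop:invertible}. Together with \eqref{eq:Xi} this proves uniqueness. It also shows that $\xi^+$ extends to a morphism $\xi\colon\Hecke_{\Z[p^{-1}]}(M)\to\Hecke_{\Z[p^{-1}]}(G)$, which gives \ref{main-i} if $p\in R^\times$.

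Now let $J$ be as in \ref{L2}. Since $\Image(\Theta_R)=R\otimes\Image(\Theta_\Z)$, it suffices to show that $y\coloneqq\xi(\Theta(f))$ takes values in $\Z$ for every $f\in\Hecke_\Z(P)$. Put $V=\Z[G/K]$, so that $y\in V[p^{-1}]^K$ and $f\cdot1_K\in V^{K_P}$. By \eqref{eq:local} we have $t^ny=t^n(f\cdot1_K)$ for $n\gg0$, hence $j(y)=j(f\cdot1_K)$ in $V[p^{-1}]_U$. Proposition~\ref{prop:integral} provides $y'\in V^J$ with $j(y')=j(y)$. Then $y-y'$ is $K^\un$-invariant and is killed by a power of $t$. By Proposition~\ref{prop:invertible} we conclude $y=y'\in V$.
\end{proof}

\subsection{Arbitrary coefficient rings}
\begin{thm}\label{thm:rings}
Let $K$ be regular and $R$ arbitrary. Then $\xi^+$ extends to an $R$-algebra morphism $\Image(\Theta)\to\Hecke_R(G)$ if and only if $R=R_0\times R_1$, where
\begin{enumerate}[label=(\alph*)]
\item\label{rings-a} $\mu(m)R_0=0$ for all $m\in M\smallsetminus M^+$, and
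\item\label{rings-b} $R_1$ is zero, or is $p$-torsionfree and satisfies Theorem~\ref{thm:main}.\ref{main-iii}.
\end{enumerate}
\end{thm}
\begin{proof}
An extension exists over a product if and only if it exists over both factors. Under \ref{rings-a} we have $\Image(\Theta_{R_0})=\Hecke_{R_0}(M^+)$ by \eqref{eq:image}. With Theorem~\ref{thm:main}, this shows that the conditions are sufficient.

Conversely, let $\xi$ be an extension. Take $m\in M$ with $d\coloneqq\mu(m)>1$, for instance $m=a^{-1}$, and put $y=\xi(dT^M_m)$. The annihilator $\mathfrak a\subseteq R$ of $d$ kills $y$. By \eqref{eq:Theta} and regularity, $S(y)(m)=de$, where $e$ is a $\Z$-linear combination of values of $y$. Hence $\mathfrak ae=0$. Proposition~\ref{prop:maximal} gives $de=d$, that is, $1-e\in\mathfrak a$. So $e$ is idempotent and $\mathfrak a=(1-e)R$.

Thus $R_1=eR$ is $p$-torsionfree, while $d$ kills $R_0=(1-e)R$. The ideal $R_0$ is the $p$-power torsion of $R$, so the decomposition does not depend on $m$. This proves \ref{rings-a} whenever $\mu(m)>1$, and \ref{rings-b} follows from Theorem~\ref{thm:main}.

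Finally, suppose $m\notin M^+$ and $\mu(m)=1$. Then $\ol\mu(m^{-1})>1$. Inversion on $G$ and $M$ induces anti-automorphisms of the Hecke algebras. They transform $\xi$ into an extension of the embedding $\xi^+$ attached to $\ol P$, whose domain contains $T^M_{m^{-1}}$. By Proposition~\ref{prop:maximal} and \eqref{eq:image}, both applied to $\ol P$, the integer $\ol\mu(m^{-1})$ is a unit in $R$. Hence $R_0=0$, and \ref{rings-a} holds in this case too.
\end{proof}

\subsection{Principal congruence subgroups}\label{subsec:congruence}
Let $T\subseteq M$, let $x\in\apartment$ be special, and let $K=G_{x,n}$ with $n\in\Z_{\ge1}$. Then $K$ is normal in $G_x$ and $K_M=M_{x,n}$. We have the Cartan and Iwasawa decompositions $G=G_xZG_x=PG_x$ \cite{HR10}. Put $q_g=\lvert KgK/K\rvert$, and define $q_{M,m}$ likewise.

For $c\in\Phi_\red$ and $z\in Z$, let $\delta_c(z)$ be the factor by which conjugation by $z$ multiplies the Haar measure of $U_c$. Then $\delta_{-c}=\delta_c^{-1}$, and $\delta_c(z)>1$ if and only if $\langle c,zx-x\rangle>0$. The product decomposition of $K$ gives
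\begin{equation}\label{eq:qz}
q_z=\prod_{c\in\Phi_\red}\max\{1,\delta_c(z)\}.
\end{equation}
The partial products over the roots of $U$, $M$, and $\ol U$ are $\mu(z)$, $q_{M,z}$, and $\ol\mu(z)$. Let $\delta$ be the modulus character of $M$ on $U$. Using the Cartan decomposition of $M$ we find
\begin{equation}\label{eq:qm}
\ol\mu(m)=\mu(m^{-1})=\mu(m)\delta(m)^{-1},\qquad q_m=\mu(m)^2\,q_{M,m}\,\delta(m)^{-1}\qquad\text{for }m\in M.
\end{equation}

\begin{prop}\label{prop:nil}
Let $g,h\in G$. If $q_{gh}=q_gq_h$, then $T_gT_h=T_{gh}$. Otherwise $T_gT_h\in p\Hecke_\Z(G)$.
\end{prop}
\begin{proof}
The map $T_g\mapsto q_g$ is a ring homomorphism, the structure constants are non-negative, and $T_{gh}$ occurs in $T_gT_h$. This proves the first assertion. We show that $q_{gh}=q_gq_h$ or $T_gT_h\in p\Hecke_\Z(G)$. Neither alternative changes if $(g,h)$ is replaced by $(k_1gk_2,k_2^{-1}hk_3)$ with $k_i\in G_x$. So we may assume $(g,h)=(z,kz')$ with $z,z'\in Z$ and $k\in G_x$. Put $v=z^{-1}x-x$ and $v'=z'x-x$.
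\medskip

\textit{Step~1:} Normalization of $k$. Let $X_v$ be generated by $Z\cap G_x$ and the $U_c\cap G_x$ with $\langle c,v\rangle\ge0$. Both $zX_vz^{-1}$ and $z'^{-1}X_{v'}z'$ lie in $G_x$, so we may alter $k$ within $X_vkX_{v'}$. The Bruhat decomposition of $G_x/G_x^+$ shows $G_x=X_vG_x^+(N\cap G_x)X_{v'}$. After replacing $z'$ by a conjugate under $N\cap G_x$, and $v'$ accordingly, we may therefore assume $k\in G_x^+$. Put
\[
\Psi\coloneqq\{c\in\Phi\mid\langle c,v\rangle>0\text{ and }\langle c,v'\rangle>0\}.
\]
Decomposing $G_x^+$ with respect to the parabolic subgroup defined by $v$, we may assume that $k$ lies in the product of the $U_c\cap G_x^+$ with $\langle c,v\rangle<0$. Order this product so that the factors with $\langle c,v'\rangle\ge0$ come last; they lie in $X_{v'}$. We are reduced to the case $k\in\prod_{c\in\Psi_\red}(U_{-c}\cap G_x^+)$.
\medskip

\textit{Step~2:} Assume $\Psi=\emptyset$. Then $k=1$, and for no $c$ do $\delta_c(z)$ and $\delta_c(z')$ lie strictly on opposite sides of $1$. By \eqref{eq:qz} we get $q_{zz'}=q_zq_{z'}$.
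\medskip

\textit{Step~3:} Assume $\Psi\neq\emptyset$. For $c\in\Phi$ let $(U_{c,s})_{s\in\R}$ be the filtration of $U_c$ defined by $x$, and let $\Gamma'_c$ be its set of jumps modulo $U_{2c}$, as in \cite[\S2.1]{Hey20}. We have $\Gamma'_{-c}=-\Gamma'_c$, and this set is stable under translation by $1$, by $\langle c,v\rangle$, and by $\langle c,v'\rangle$. Let $\varepsilon$ be the least positive element of $\bigcup_{c\in\Psi}\Gamma'_{-c}$, and fix $c\in\Psi$ with $\varepsilon\in\Gamma'_{-c}$. Then
\[
k\in G_{x,\varepsilon},\qquad\varepsilon\le\min\{1,\langle c,v\rangle,\langle c,v'\rangle\},\qquad n-\varepsilon\in\Gamma'_c.
\]

Put $D=U_{c,n-\varepsilon}\subseteq G_{x,n-\varepsilon}$. The three relations show, in this order, that $D$ commutes with $k$ modulo $K$, that $D\subseteq z^{-1}Kz\cap z'Kz'^{-1}$, and that $DK/K$ is a non-trivial $p$-group. Hence $KgK$ is stable under right multiplication by $D$, and $KhK$ under left multiplication. In the sum
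\[
(T_gT_h)(y)=\sum_{b\in G/K}T_g(b)\,T_h(b^{-1}y)
\]
the terms are thus constant on the orbits of the free right action of $DK/K$ on $G/K$. So the sum is divisible by $p$.
\end{proof}

As in \cite[\S5]{Hey20} we put $\Hecke_R(M,G)\coloneqq R\otimes\Image(\Theta_\Z)$. By \eqref{eq:image} it has the basis $\tau_m\coloneqq1\otimes\mu(m)T^M_m$, for $m\in K_M\backslash M/K_M$.

\begin{thm}\label{thm:congruence}
Assume $pR=0$. Then $\tau_m\mapsto T_m$ defines an injective $R$-algebra morphism $\Hecke_R(M,G)\to\Hecke_R(G)$. Its composite with $\Hecke_R(P)\twoheadrightarrow\Hecke_R(M,G)$ is the compatible morphism
\[
\Xi\colon\Hecke_R(P)\longrightarrow\Hecke_R(G),\qquad T^P_g\longmapsto\nu(g)\,\frac{\mu(g)}{\mu(g_M)}\,T_{g_M}.
\]
\end{thm}
\begin{proof}
Uniqueness of the factorization in $\ol UMU$ gives $KmK\cap M=K_MmK_M$, so the map is injective. Let $m,m'\in M$ and write $T^M_mT^M_{m'}=\sum_{m''}e_{m''}T^M_{m''}$ over $\Z$, with $m''\in K_MmK_Mm'K_M$. Then
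\[
\tau_m\tau_{m'}=\sum_{m''}e_{m''}\,\frac{\mu(m)\mu(m')}{\mu(m'')}\,\tau_{m''}.
\]
The fractions are integral powers of $p$, since indices are submultiplicative. For the same reason $q_{M,mm'}\le q_{M,m}q_{M,m'}$.

Apply Proposition~\ref{prop:nil} to $M$. It shows that $\tau_m\tau_{m'}=\tau_{mm'}$ if both $q_{M,mm'}=q_{M,m}q_{M,m'}$ and $\mu(mm')=\mu(m)\mu(m')$, and that $\tau_m\tau_{m'}=0$ otherwise. By \eqref{eq:qm} the two equalities together are equivalent to $q_{mm'}=q_mq_{m'}$. Proposition~\ref{prop:nil} for $G$ now shows that the $T_m$ multiply by the same rule. The formula for $\Xi$ follows from \eqref{eq:Theta}.
\end{proof}

\begin{rmk}
For every $c\in\Phi_\red$ some affine root $\alpha$ with $\dot\alpha=c$ vanishes at $x$, and $K$ contains neither $U_\alpha$ nor $U_{-\alpha}$. Thus $\operatorname{vol}(K_U)\operatorname{vol}(K_{\ol U})$ is smaller than the corresponding product for an adapted pro-$p$ Iwahori subgroup, which is the same for all of them. So \ref{L1} fails, and by Lemma~\ref{lem:L1} there is no compatible morphism at this level unless $p$ is nilpotent in $R$.
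\end{rmk}

\section{Parabolic induction}\label{sec:induction}
Let $K$ again be any decomposed subgroup. In this section invariants are right Hecke modules, via $vf=\sum_{h\in K_X\backslash X}f(h)h^{-1}v$, and $\Ind_P^G$ is unnormalized smooth induction. The proof of part (a) below is that of \cite[Theorem~4.9]{Hey20}, with \eqref{eq:Xi} as its input.

\begin{thm}\label{thm:induction}
Let $R$ be arbitrary.
\begin{enumerate}[label=(\alph*)]
\item Let $\Xi$ be a compatible morphism and $\mathfrak m$ a right $\Hecke_R(M)$-module. The natural map
\[
\mathfrak m\otimes_{\Hecke_R(M^+)}\Hecke_R(G)\longrightarrow\mathfrak m\otimes_{\Hecke_R(P)}\Hecke_R(G)
\]
is an isomorphism.
\item Assume that $K$ is normal in a subgroup $K_0$ with $G=PK_0$, as in subsection~\ref{subsec:congruence}. For every smooth $R$-representation $V$ of $M$ there is a natural $\Hecke_R(G)$-linear isomorphism
\[
V^{K_M}\otimes_{\Hecke_R(M^+)}\Hecke_R(G)\cong(\Ind_P^GV)^K.
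\]
\end{enumerate}
\end{thm}
\begin{proof}
(a) The map exists because $\Theta\circ\iota$ is the inclusion and $\Xi\circ\iota=\xi^+$. We must show that the relations defining its target hold in its source. For $v\in\mathfrak m$, $f\in\Hecke_R(P)$, and $n\gg0$, equation \eqref{eq:Xi} gives
\[
v\Theta(f)\otimes1=v(T^M_a)^{-n}\otimes T_a^n\,\Xi(f)=v\otimes\Xi(f).
\]

(b) Choose a set $\mathcal K\subseteq K_0$ of representatives of $P\backslash G/K$ with $1\in\mathcal K$. Evaluation on $\mathcal K$ identifies $(\Ind_P^GV)^K$ with $\bigoplus_{k\in\mathcal K}V^{K_M}$. For $v\in V^{K_M}$ let $\phi_v$ be the invariant function supported on $PK$ with $\phi_v(1)=v$. For $f\in\Hecke_R(G)$ and $k\in\mathcal K$ define $f_k\in\Hecke_R(P)$ by $f_k(b)=f(bk)$. Then
\[
(\phi_vf)(k)=\sum_{b\in K_P\backslash P}f(bk)\,b^{-1}v=v\,\Theta(f_k).
\]
For $m\in M^+$ we have $KmK=K_PmK$, and therefore $\phi_vT_m=\phi_{vT^M_m}$. Hence $v\otimes f\mapsto\phi_vf$ is well defined. The same formula shows that its composite with
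\[
\psi\colon\bigoplus_{k\in\mathcal K}V^{K_M}\longrightarrow V^{K_M}\otimes_{\Hecke_R(M^+)}\Hecke_R(G),\qquad(v_k)_k\longmapsto\sum_kv_k\otimes T_k,
\]
is the identity.

It remains to see that $\psi$ is surjective. We have $f=\sum_kf_k\cdot T_k$ in the left $\Hecke_R(P)$-module $R[G/K]^{K_P}$. By \eqref{eq:local} it follows that $T_a^nf=\sum_k\xi^+\bigl((T^M_a)^n\Theta(f_k)\bigr)T_k$ for $n\gg0$. Consequently,
\[
v\otimes f=v(T^M_a)^{-n}\otimes T_a^nf=\sum_kv\,\Theta(f_k)\otimes T_k.\qedhere
\]
\end{proof}

\begin{thebibliography}{Hey21}
\bibitem[BK98]{BK98} C.~J. Bushnell and P.~C. Kutzko, \emph{Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. (3) \textbf{77} (1998), 582--634.
\bibitem[BT72]{BT72} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.
\bibitem[BZ77]{BZ77} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{10} (1977), 441--472.
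\bibitem[Chi16]{Chi16} G.~Chinello, \emph{Hecke algebra with respect to the pro-$p$-radical of a maximal compact open subgroup for $GL(n,F)$ and its inner forms}, arXiv:1605.07837.
\bibitem[CR16]{CR16} C.~Cornut and J.~Ray, \emph{Generators of the pro-$p$ Iwahori and Galois representations}, arXiv:1611.06084.
\bibitem[Dat09]{Dat09} J.-F. Dat, \emph{Finitude pour les repr\'esentations lisses de groupes $p$-adiques}, J. Inst. Math. Jussieu \textbf{8} (2009), 261--333.
\bibitem[GH21]{GH21} R.~Ganapathy and X.~He, \emph{Tits groups of Iwahori--Weyl groups and presentations of Hecke algebras}, arXiv:2107.01768.
\bibitem[G\"or07]{Gor07} U.~G\"ortz, \emph{Alcove walks and nearby cycles on affine flag manifolds}, J. Algebraic Combin. \textbf{26} (2007), 415--430.
\bibitem[Hey20]{Hey20} C.~Heyer, \emph{Parabolic induction via the parabolic pro-$p$ Iwahori--Hecke algebra}, arXiv:2010.08435.
\bibitem[Hey21]{Hey21} C.~Heyer, \emph{Localization of the parabolic Hecke algebra at a strictly positive element}, arXiv:2103.16949.
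\bibitem[HL94]{HL94} R.~B. Howlett and G.~I. Lehrer, \emph{On Harish-Chandra induction and restriction for modules of Levi subgroups}, J. Algebra \textbf{165} (1994), 172--183.
\bibitem[HR10]{HR10} T.~J. Haines and S.~Rostami, \emph{The Satake isomorphism for special maximal parahoric Hecke algebras}, Represent. Theory \textbf{14} (2010), 264--284.
\bibitem[KP23]{KP23} T.~Kaletha and G.~Prasad, \emph{Bruhat--Tits theory: a new approach}, Cambridge University Press, 2023.
\bibitem[Loi16]{Loi16} B.~Loisel, \emph{On profinite subgroups of an algebraic group over a local field}, arXiv:1607.05550.
\bibitem[MP96]{MP96} A.~Moy and G.~Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. \textbf{71} (1996), 98--121.
\bibitem[OV18]{OV18} R.~Ollivier and M.-F. Vign\'eras, \emph{Parabolic induction in characteristic $p$}, Selecta Math. (N.S.) \textbf{24} (2018), 3973--4039.
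\bibitem[PR85]{PR85} G.~Prasad and M.~S. Raghunathan, \emph{On the Kneser--Tits problem}, Comment. Math. Helv. \textbf{60} (1985), 107--121.
\bibitem[Tit86]{Tit86} J.~Tits, \emph{Ensembles ordonn\'es, immeubles et sommes amalgam\'ees}, Bull. Soc. Math. Belg. S\'er. A \textbf{38} (1986), 367--387.
\bibitem[Vig98]{Vig98} M.-F. Vign\'eras, \emph{Induced $R$-representations of $p$-adic reductive groups}, Selecta Math. (N.S.) \textbf{4} (1998), 549--623.
\bibitem[Vig16]{Vig16} M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group I}, Compos. Math. \textbf{152} (2016), 693--753.
\end{thebibliography}
\end{document}
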